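# The middle cell of H₄ and the simple 2-representations of Soergel bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple transitive 2-representations of Soergel bimodules in types $H_3$ and $H_4$, the two irreducible finite types that remained open. There are 7 and 22 of them, respectively. The main step identifies Lusztig's fusion category for the middle cell of $H_4$. It is the $\mathbb Z/2$-equivariantization of the category generated by three Fibonacci objects satisfying the braid relations of $S_4$. We then determine all its module categories. Seven of them give 2-representations that are not cell 2-representations.

## 1. Introduction

Let $W$ be an irreducible finite Coxeter group, and let $\mathscr S$ be its 2-category of Soergel bimodules over the complex coinvariant algebra. The basic problem in the 2-representation theory of $\mathscr S$ is to classify its simple transitive 2-representations.

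**Previous results.** Mackaay, Mazorchuk, Miemietz and Zhang [MMMZ] reduced the problem to diagonal $\mathcal H$-cells and solved it in types $B_3$ and $B_4$. With Tubbenhauer [MMMTZ], they reduced it to the classification of module categories over Lusztig's asymptotic fusion categories $\mathcal A_{\mathcal H}$ [Lu, EW]. This solved it in all types except $H_3$ and $H_4$; see also the survey [Mi].

Rogel and Thiel [RT] studied the small cells in these two types. Elias, Rogel and Tubbenhauer [ERT] announced a computer-assisted treatment of all cells except three small cells and the *middle cell* of $H_4$, which has 9144 elements. For the middle cell, Alvis [Al2] computed the fusion rings, and [ERT] announces the categorical dimensions and fusion subcategories. The category itself had not been identified, and its module categories were unknown.

In a separate development, Izumi, Morrison and Penneys [IMP] and Liu [Li] studied categories generated by two Fibonacci objects. He and Liu [HL] recently treated any number of generators. In type $A_3$ they obtain a unitary fusion category $\mathcal F$ with simple objects $T_w$, $w\in S_4$, such that
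$$T_wT_s=T_{ws}\ \text{ if } ws>w,\qquad T_wT_s=T_{ws}\oplus T_w\ \text{ if } ws<w. \tag{1}$$
The diagram automorphism $\sigma$ acts on $\mathcal F$.

**New results.** Module categories are always finite and semisimple. The rank of a module category is its number of simple objects.

**Theorem A.** *Up to equivalence, $\mathscr S$ has exactly 7 simple transitive 2-representations in type $H_3$ and exactly 22 in type $H_4$. The middle cell of $H_4$ is the apex of ten of them, of which exactly three are cell 2-representations. Every other two-sided cell is the apex of exactly one.*

**Theorem B.**

1. *Let $\mathcal H$ be a diagonal $\mathcal H$-cell of size 24 in the middle cell of $H_4$. Up to Galois conjugation, $\mathcal A_{\mathcal H}$ is tensor equivalent to the equivariantization $\mathcal F^{\langle\sigma\rangle}$.*
2. *For the cell of $H_3$ with $\mathbf a$-value 3, and the cells of $H_4$ with $\mathbf a$-values 3 and 18, the category $\mathcal A_{\mathcal H}$ is $\mathrm{Vec}_{\mathbb Z/2}^{\omega}$ with $\omega$ nontrivial.*

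**Theorem C.** *The category $\mathcal F$ has exactly eleven indecomposable module categories. Three, of ranks $24,12,10$, are fixed by $\sigma$. The others form four pairs exchanged by $\sigma$, of ranks $16,8,4,2$.*

All these module categories are constructed explicitly. The only computer calculations used are published data on cells and their fusion rings. We reprove the uniqueness of $\mathcal F$, which is due to [HL], because we need a presentation. We do not address Lusztig's conjecture comparing the modular data of the middle cell with Malle's Fourier matrix.

## 2. Results used

Put $\varphi=(1+\sqrt5)/2$, $a=\varphi^{-1}$, $b=\sqrt a$ and $r=\sqrt2$. Thus $a^2+a=1$. Dimension means Frobenius–Perron dimension. We use standard facts on fusion categories from [EGNO, ENO].

Let $\mathcal L$ be a left cell in a two-sided cell $\mathcal J$, and put $\mathcal H=\mathcal L\cap\mathcal L^{-1}$.

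**(R1)** [MMMTZ] The 2-category of simple transitive 2-representations with apex $\mathcal J$ is biequivalent to that of indecomposable $\mathcal A_{\mathcal H}$-module categories. The same holds in the graded setting, up to shifts. In particular, the endomorphisms of the graded cell 2-representation $\mathbf C_{\mathcal L}$ are the direct sums of shifts of objects of $\mathcal A_{\mathcal H}^{\mathrm{op}}$.

**(R2)** [KMMZ, Theorem 2] In a simple transitive 2-representation, the 1-morphisms in the apex act by projective bimodules.

**(R3)** [Al2, §3; MMMTZ; RT] There are 7 two-sided cells in $H_3$ and 13 in $H_4$. Outside the middle cell, $K_0(\mathcal A_{\mathcal H})$ is $\mathbb Z$, the Fibonacci ring, or $\mathbb Z[\mathbb Z/2]$. The last case occurs exactly for the cells in Theorem B(2). For a reflection $s$, the characters of those cells have $(\chi(1),\chi(s))=(4,0)$ in $H_3$ and $(16,\pm4)$ in $H_4$ [GP].

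**(R4)** [Al1; Al2, §6] The diagonal $\mathcal H$-cells of the middle cell have sizes 14, 18 and 24. Each of its left cell modules contains the characters of degrees 40 and 48, on which $w_0$ acts with opposite signs. For size 24, the ring $K_0(\mathcal A_{\mathcal H})$ has the following properties, in Alvis's basis $t_1,\dots,t_{24}$ with $t_2=1$.

- Sixteen basis elements have dimensions $\varphi^k$, with $k=0,1,2,3,3,4,5,6$, each taken twice. The other eight have dimensions $2\varphi^k$, with $k=1,2,2,3,3,4,4,5$.
- The nontrivial invertible element $t_{23}$ fixes exactly eight basis elements.
- The elements $t_1$ and $t_{17}$ have dimensions $\varphi$ and $2\varphi$, and no proper based subring contains both.
- We have $t_1^2=1+t_1$, $\;t_{17}^2=1+t_{23}+t_{17}+t_8+t_{22}$ and $t_{17}t_1=t_{14}$. Here $t_8,t_{22}$ have dimension $\varphi^2$, and $t_{14}$ is not self-dual.

These properties are read off from Alvis's characteristic polynomials, his list of subrings, and his matrices $M_8$ and $M_{17}=M_8^2-M_8-I$.

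**Fibonacci objects.** A simple object $\tau$ is *Fibonacci* if $\tau^2\cong1\oplus\tau$. There are two fusion categories with this rule, and they are Galois conjugate [Os1]. Every module category over either is a direct sum of regular modules. Its simple objects therefore form pairs consisting of a *low* object $v$ and a *high* object $v\tau$. A module functor on such a pair is freely determined by the image of $v$.

**Lemma 1.** *In a fusion category without nontrivial invertible objects, every object of dimension $\varphi$ is Fibonacci. If $\tau\not\cong\tau'$ are Fibonacci, then $\tau\tau'$ is simple and*
$$\dim\mathrm{End}(\tau\tau'\tau)=1+\dim\mathrm{Hom}(\tau\tau',\tau'\tau).$$

*Proof.* If $X$ has dimension $\varphi$, then $XX^*=1\oplus Y$ with $Y$ self-dual of dimension $\varphi$. The product $YX$ contains $X$, so it equals $X\oplus1$. Hence $Y\cong X^*\cong X$. The other assertions follow from Frobenius reciprocity. ∎

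## 3. The half twist

Assume that $w_0=-1$, as it is in $H_3$ and $H_4$. Let $R$ be the polynomial ring with linear forms in degree 2. Let $\mathrm{SBim}$ be the category of Soergel $R$-bimodules with maps of degree zero. It acts on every graded 2-representation of $\mathscr S$.

Let $\Delta\in K^b(\mathrm{SBim})$ be the Rouquier complex of $w_0$ [Rou]. It is invertible and quasi-isomorphic to a shift of the standard bimodule $R_{w_0}$.

**Proposition 2.** *There are integers $k,l$ and an invertible object $g$ of the Drinfeld center $Z(\mathcal A_{\mathcal H})$ such that $\Delta$ acts on $\mathbf C_{\mathcal L}$ as $g(l)[k]$.*

*Proof.* By the braid relations, conjugation by $\Delta$ fixes each complex $\Delta_s=(B_s\to R(1))$ up to isomorphism. The bimodule $B_s$ is the cone of a nonzero map $R(1)[-1]\to\Delta_s$, and this map is unique up to scalar. So conjugation by $\Delta$ preserves $\mathrm{SBim}$. Consequently, maps $\Delta B\to B'\Delta$ in the homotopy category are the same as bimodule maps $R_{w_0}B\to B'R_{w_0}$.

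For either sign, the bimodule isomorphisms
$$1\otimes m\longmapsto(\pm i)^{\deg m}\,m\otimes1$$
therefore lift to isomorphisms $\beta_B^\pm:\Delta B\to B\Delta$. These are natural and multiplicative in $B$.

Let $\mathbf M$ be a graded simple transitive 2-representation with apex $\mathcal J$. Given indecomposable objects $m,m'$ of $\mathbf M$, the object $m$ is a summand of $Bm'$ for some shift $B$ of a bimodule in $\mathcal J$. Thus $\Delta m$ is a summand of $B\Delta m'$. By (R2), $B$ sends every complex to a complex with zero differential, up to homotopy.

Since $\Delta m$ is indecomposable, it lies in a single cohomological degree. This applies equally to $\Delta m'$, and the two degrees agree because $\Delta m$ is a summand of $B\Delta m'$. Hence, for some $k$, the functor $\Delta[-k]$ with the structure $\beta^\pm$ is an autoequivalence of the 2-representation $\mathbf M$.

Every morphism $\Psi$ of 2-representations extends termwise to complexes. Its structure maps give an isomorphism $\Psi\Delta\cong\Delta\Psi$. This is compatible with $\beta^\pm$, and is natural and multiplicative in $\Psi$. By (R1), our autoequivalences are therefore shifts of invertible central objects $g^\pm$. Take $g=g^+$. ∎

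*Proof of Theorem B(2).* Put $N=\ell(w_0)$. On the Hecke module with character $\chi$, the class of $\Delta_s$ has determinant $\pm v^{\pm\chi(s)}$. Taking the determinant of the class of $\Delta$ gives
$$l=\pm N\chi(s)/\chi(1).$$
By (R3), $(N,l)$ is $(15,0)$ or $(60,\pm15)$. In both cases $N-l$ is odd.

Let $p$ be the parity automorphism $(-1)^{\deg}$ of the identity functor of $\mathrm{SBim}$, and of its subquotient $\mathbf C_{\mathcal L}$. All terms of $\Delta$ have parity $N$. Hence $g(p_m)=-p_{gm}$.

The structures $\beta^+_B$ and $\beta^-_B$ differ by $p_B$. So $g(p_m)$ defines an isomorphism of module functors $g^+\cong g^-$. Under it, the two half-braidings with $g$ differ by a sign. The self-braidings of $g^+$ and $g^-$ are therefore opposite scalars.

They are also complex conjugates, because $\mathrm{SBim}$, $\Delta$ and $\mathbf C_{\mathcal L}$ are defined over $\mathbb R$, and conjugation exchanges $\beta^\pm$. So they are not real. All simple objects of $Z(\mathrm{Vec}_{\mathbb Z/2})$ have self-braiding $\pm1$, so the associator of $\mathcal A_{\mathcal H}$ is nontrivial. ∎

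The analogous statement in types $E_7$ and $E_8$ is due to Ostrik [Os2].

## 4. The fusion rules behind the middle cell

Let $\mathcal A=\mathcal A_{\mathcal H}$ with $|\mathcal H|=24$. Since $w_0$ does not act by a scalar on the cell module, the object underlying $g$ is nontrivial. Its class is $t_{23}$.

**Lemma 3.** *The object $g$ generates a copy of the symmetric category $\mathrm{Rep}(\mathbb Z/2)$ in $Z(\mathcal A)$.*

*Proof.* Each of $t_1,t_{17}$ occurs in its own square, and together they generate $\mathcal A$. So $\mathcal A$ has no nontrivial grading, and $g^2\cong1$ in the center.

It remains to show that the self-braiding $\varepsilon$ of $g$ is 1. Let $Q$ have class $t_{17}$. It is the only simple object of its dimension, so there is an isomorphism $\alpha:gQ\to Q$. The half-braiding turns $\alpha$ into an isomorphism $\beta:Qg\to Q$. Naturality gives
$$\alpha(1\otimes\beta)=\varepsilon\,\beta(\alpha\otimes1).$$
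Let $m$ span the one-dimensional space $\mathrm{Hom}(QQ,Q)$. Then $m(\alpha\otimes1)$ is a nonzero multiple of $\alpha(1\otimes m)$, and $m(1\otimes\beta)$ is a nonzero multiple of $\beta(m\otimes1)$. Applying these two relations to $m(\alpha\otimes\beta)$ in the two possible orders gives $\varepsilon=1$. ∎

By de-equivariantization [ENO], we have $\mathcal A\simeq\mathcal C^{\langle\sigma\rangle}$ for a fusion category $\mathcal C$ with an action of $\langle\sigma\rangle=\mathbb Z/2$.

**Proposition 4.** *The category $\mathcal C$ has the fusion rules (1), and $\sigma$ acts on them by the diagram automorphism.*

*Proof.* A simple object of $\mathcal A$ fixed by $g$ splits in $\mathcal C$ into two simple objects exchanged by $\sigma$. A free $g$-orbit gives one $\sigma$-fixed simple object. Dimensions are algebraic integers, so the eight $g$-fixed objects are those of dimension $2\varphi^k$.

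Thus $\mathcal C$ has $1,3,5,6,5,3,1$ simple objects of dimensions $1,\varphi,\dots,\varphi^6$. Exactly two of dimension $\varphi^3$ are $\sigma$-fixed.

Write $\tau_2$ for the image of $t_1$, and $\tau_1\oplus\tau_3$ for the image of $t_{17}$. All three are Fibonacci by Lemma 1. We abbreviate their products by words in $1,2,3$. The formulas in (R4) show that $13\cong31$, and that
$$12,\quad21,\quad23,\quad32,\quad13$$
are distinct simple objects.

For $X$ simple, $X\tau_j$ is simple unless $X\cong X'\tau_j$. Hence the eight objects
$$121,\ 123,\ 321,\ 323,\ 212,\ 232,\ 213,\ 132$$
are simple. Only six simple objects have dimension $\varphi^3$, so two of these coincide. A common first or last letter can be cancelled, allowing for $13\cong31$. By Frobenius reciprocity, the remaining possible coincidences fall into the following groups of equivalent statements, up to $\sigma$:

1. $121\cong323$, $\;123\cong321$, $\;213\cong132$;
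2. $121\cong232$, $\;123\cong212$, $\;321\cong212$;
3. $121\cong212$.

The first would make $121,123,213$ three distinct $\sigma$-fixed objects. The second implies the first. Hence $121\cong212$, and applying $\sigma$ gives $323\cong232$.

We obtain a homomorphism to $K_0(\mathcal C)$ from the Hecke algebra of $S_4$ with quadratic relation $T_s^2=T_s+1$. The function $\dim\mathrm{Hom}(1,-)$ pulls back to a trace. This trace is 1 on the identity and vanishes on $T_1,T_{12},T_{13},T_{123}$.

A trace is determined by its values on minimal length representatives of the conjugacy classes [GP, §8.2]. So this is the standard trace, for which the $T_w$ are orthonormal. They are therefore the 24 simple objects of $\mathcal C$. ∎

## 5. A presentation

We use right actions. For a Fibonacci object $\tau_s$, fix an isomorphism $\kappa_s:\tau_s^2\to1\oplus\tau_s$, normalized below. Call an isomorphism $h:\tau_sY\to Y\tau_t$ a *crossing* if
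$$(1\otimes\kappa_t)(h\otimes1)(1\otimes h)=(1_Y\oplus h)(\kappa_s\otimes1). \tag{2}$$
This says that $-\otimes Y$ is a module functor from the $s$-action to the $t$-action. Crossings for $Y$ and $Y'$ compose to give a crossing for $YY'$.

Suppose that $Y$ and $\tau_sY\cong Y\tau_t$ are simple. They span a bimodule category that is free of rank one on each side. It gives an equivalence between the two Fibonacci categories. By Proposition 4, the three Fibonacci subcategories of $\mathcal C$ are therefore equivalent.

After Galois conjugation, which does not affect our classification, we may assume that they are the unitary one. We normalize each $\kappa_s$ so that the only nontrivial associator is
$$F=\begin{pmatrix}a&b\\ b&-a\end{pmatrix}.$$
For $Y$ as above, the equivalence provides a crossing. It is unique, since (2) is not preserved by rescaling $h$. In particular there are unique crossings
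$$U_{st}:\tau_s\tau_t\to\tau_t\tau_s\quad(|s-t|=2),\qquad U_{st}:\tau_s\tau_t\tau_s\to\tau_t\tau_s\tau_t\quad(|s-t|=1).$$

**Paths.** In a module category, join the two objects of each $\tau_s$-pair by an edge of colour $s$. Write $vs$ for the $s$-neighbour of a vertex $v$. A *gauge* is a choice of isomorphism $v\tau_s\cong vs$ for every $s$-low $v$.

Given a gauge, $\mathrm{Hom}(v',v\tau_{s_1}\cdots\tau_{s_n})$ has a basis of paths from $v$ to $v'$. Step $j$ goes up or down an $s_j$-edge, or stays at an $s_j$-high vertex. Write 0 for low and 1 for high. Then $\kappa$ acts by
$$010\mapsto0,\qquad011\mapsto01,\qquad110\mapsto10,$$
and by $F$ from the basis $(101,111)$ to the basis $(1,11)$. Rescaling an edge by $\gamma$ multiplies its up and down steps by $\gamma$ and $\gamma^{-1}$.

For $v$ an $s$-low vertex, (2) expresses $U_{st}$ at $vs$ in terms of $U_{st}$ at $v$:
$$U^{(vs)}=(U^{(v)}\otimes1)^{-1}(1\otimes\kappa)^{-1}(1\oplus U^{(v)})(\kappa\otimes1). \tag{3}$$
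This plays the role of the jellyfish relations in [IMP].

**Lemma 5.** *We have $U_{ts}=U_{st}^{-1}$. Put $c=U_{13}$ and $\bar c=c^{-1}$. Let $U$ denote $U_{12}$ or $U_{32}$, and put $V=U^{-1}$. Let a single subscript indicate the first tensor position acted on. Then*
$$\bar c_3\,V_1U_3c_2\bar c_5V_3U_1=V_4U_2c_1\bar c_4V_2U_4\,c_3 \tag{Z}$$
*as maps $121321\to321323$.*

*Proof.* The composite $U_{ts}U_{st}$ is a scalar $\lambda$. Work in the regular module of the subcategory generated by $\tau_s,\tau_t$. Write $U[v,v']$ for the coefficient of $U$ on a one-dimensional path space.

If $s,t$ commute, (3) gives $U_{st}[st,st]=U_{ts}[st,st]=1$. Otherwise it gives
$$U_{st}[ts,sts]=U_{st}[ts,st]=U_{st}[sts,st]=1,\qquad U_{ts}[sts,st]=\frac{U_{ts}[ts,st]}{U_{ts}[ts,sts]}.$$
In both cases $\lambda=1$.

The maps $\bar c_5V_3U_1$ and $V_4U_2c_1$ are crossings $\tau_1Y\to Y\tau_3$ for the isomorphic simple objects $Y=21321$ and $Y=32132$. By uniqueness, any isomorphism between these objects intertwines the two crossings. This is (Z). ∎

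**Proposition 6.** *As an additive monoidal category, $\mathcal C$ is presented by its three Fibonacci subcategories, the crossings $U_{st}=U_{ts}^{-1}$, and (Z). To construct a module category with connected graph from such data, it suffices to check (Z) at one vertex.*

*Proof.* Let $\mathcal N$ be an additive category with three Fibonacci actions and mutually inverse crossings. Suppose that (Z) holds at an object $n$.

Closed sequences of braid moves on reduced words in $S_4$ are generated by commuting distant moves and the cycle (Z) [Ron, Chapter 2]. So the objects $n\tau_{s_1}\cdots\tau_{s_k}$, for the reduced words of a given $w$, are canonically isomorphic. Call this object $nT_w$.

The functor $\mathcal C\to\mathcal N$, $T_w\mapsto nT_w$, is a module functor for each Fibonacci action, using the canonical isomorphisms at the low vertices. It commutes with $U_{st}$ at $T_w$ whenever $w$ is minimal in $w\langle s,t\rangle$. By (3), it commutes with $U_{st}$ everywhere. Thus (Z) holds at all summands of all $nT_w$. This proves the second assertion.

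Now let $\mathcal N$ be the presented category, with $n=1$. The canonical functor $\mathcal N\to\mathcal C$ is full and essentially surjective, because every word decomposes into objects $T_w$. The functor just constructed is a left inverse to it, so it is also faithful. ∎

*Proof of Theorem B(1).* The presentation applies to any fusion category with the rules (1) and these Fibonacci subcategories. Hence $\mathcal C\simeq\mathcal F$.

An autoequivalence fixing each $\tau_s$ can be normalized to preserve each $\kappa_s$. It then preserves each $U_{st}$, so it is trivial. The identity functor has no nontrivial tensor automorphisms. Thus the action of $\mathbb Z/2$ inducing the diagram automorphism is unique. ∎

## 6. The module categories of $\mathcal F$

Let $\mathcal M$ be an indecomposable module category. Its graph is connected. Normalize dimensions so that the smallest is 1, and define the *height* of a vertex as $\log_\varphi$ of its dimension. An *$st$-face* is a connected component for the two colours $s,t$.

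### 6.1 The possible graphs

**Lemma 7.** *A 13-face is a square or a digon. A 12-face or 23-face is a hexagon, a zigzag or a digon. The relative heights around these cycles are:*

| square | hexagon | zigzag | digon |
|---|---|---|---|
| $0,1,2,1$ | $0,1,2,3,2,1$ | $0,1,0,1$ | $0,1$ |

*Proof.* Let $v$ be a lowest vertex of the face. If $s,t$ commute and $v\tau_s\tau_t$ is simple, the face is a square. If that object is not simple, comparing its summands with those of $v\tau_t\tau_s$ gives $vs=vt$.

If $s,t$ do not commute, the summands of $v\tau_s\tau_t\tau_s\cong v\tau_t\tau_s\tau_t$ have relative heights $(3)$, $(2,1)$ or $(0,1,1)$. The first case gives a hexagon. The second gives $vs=vt$ although $vs$ is $t$-low, which is impossible. The third gives $\{vs,vsts\}=\{vt,vtst\}$, hence a digon or a zigzag. ∎

Call squares and hexagons *regular*. In the other faces, each vertex is low for both colours or high for both.

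**Lemma 8.** *Either $\mathcal M$ is the regular module, or it is induced from the module over a two-generator subcategory spanned by a nonregular face, or its graph is one of the following.*

- *$\Gamma_2,\Gamma_4,\Gamma_6$: the colours 1 and 3 give the same edges, and the 12-graph is a digon, zigzag or hexagon, respectively.*
- *$\Gamma_{10}$: the vertices are $x,x1,x2,x3,z,d,p,q,u,y$. Apart from the three edges at $x$, the edges, written from low to high, are as follows.*

| colour | edges |
|---|---|
| 1 | $x2\to u,\quad x3\to d,\quad z\to q,\quad p\to y$ |
| 2 | $x1\to p,\quad x3\to q,\quad z\to d,\quad u\to y$ |
| 3 | $x2\to u,\quad x1\to d,\quad z\to p,\quad q\to y$ |

*Proof.* We first note a criterion.

$(*)$ *If all vertices of a 12-face $\Pi$ are 3-low, then $\mathcal M$ is induced from $\Pi$.*

Indeed, each $T_w$ with $w\notin\langle1,2\rangle$ has the form $T_{w'}\tau_3T_{w''}$ with $w',w''\in\langle1,2\rangle$. Hence $\mathrm{Hom}(\Pi T_w,\Pi)=0$. The internal endomorphism algebra of a vertex of $\Pi$ therefore lies in the subcategory generated by $\tau_1,\tau_2$. This proves $(*)$.

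Let $x$ have height zero. Consider its 12-face and its 23-face.

*Both are nonregular.* Then $x2$ has height one and is high for all colours. So its 13-face is a digon, and $x21=x23$. We obtain $\Gamma_2$ if this vertex is $x$, and $\Gamma_4$ otherwise.

*Exactly one is nonregular,* say the 12-face. If one of its high vertices were 3-high, the previous case would apply at a vertex of height zero. So $(*)$ applies.

*Both are hexagons, and $x1=x3$.* If $x21=x23$, we obtain $\Gamma_6$. Otherwise put $\Pi=\{x,x1\}$. The nontrivial double cosets of $\langle1,3\rangle$ have minimal representatives $2$ and $2132$. We have $\mathrm{Hom}(\Pi T_2,\Pi)=0$ because $\Pi$ is 2-low. Also $\Pi T_{21}=\{x21,x212\}$ and $\Pi T_{23}=\{x23,x232\}$ are disjoint, so $\mathrm{Hom}(\Pi T_{2132},\Pi)=0$. Thus $\mathcal M$ is induced from $\Pi$.

*Both are hexagons, and $x1\ne x3$.* The 13-face at $x$ is a square, with top $d=x13$.

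Suppose that $d$ is 2-low. The 23-face at $x1$ is then a hexagon. Hence $x12$ is 3-low and $x123$ is 2-low. Since $x121$ is 2-high, it differs from $x123$. So the 13-face at $x12$ is a square, and $x121$ is 3-low. If $x21$ were 3-high, then $x21=x23$, and $x121=x232$ would be 3-high. Thus $(*)$ applies to the 12-hexagon, and $\mathcal M$ is regular.

Suppose that $d$ is 2-high, and put $z=d2$. The 23-face at $x1$ and the 12-face at $x3$ are nonregular. So $z$ is low for all colours and differs from $x1,x3$. Both faces are therefore zigzags, with $z3=x12$ and $z1=x32$. These vertices are distinct, so the 13-face at $z$ is a square. This gives $x121=x323$, hence $x21=x23$. The graph is $\Gamma_{10}$. ∎

### 6.2 The structure on a face

**Lemma 9.** *On each face, the mutually inverse crossings $U_{st},U_{ts}$ form a one-parameter family. Rescaling any one edge acts simply transitively on this family. They have the following forms.*

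**Regular face.** *In a suitable gauge, all coefficients on one-dimensional path spaces are 1. From the top of a hexagon to itself, the matrix is $F$ in the basis (down–stay–up, stay–stay–stay).*

**13-digon.** *The family is $c(\lambda)$, $\lambda\ne0$. It acts by $\lambda^2$ on $010$, by $\lambda$ on $011$ and $110$, and on $(101,111)$ by*
$$F_\lambda=\begin{pmatrix}a\lambda^{-2}&b\lambda^{-1}\\ b\lambda^{-1}&-a\end{pmatrix}.$$
*Its inverse is $c(\lambda^{-1})$.*

**12- or 23-digon.** *In a suitable gauge, $U=V$. It fixes $0110$. On each of $(0101,0111)$ and $(1010,1110)$, and on $(1011,1101,1111)$, it acts respectively by*
$$a\begin{pmatrix}-r&-b\\-b&r\end{pmatrix},\qquad\begin{pmatrix}-a^2&a&rab\\ a&-a^2&rab\\ rab&rab&-a^3\end{pmatrix}.$$

**Zigzag.** *Give the two edges not coloured 2 the signs $\pm$. Let $\epsilon$ be the sign of the edge containing the initial vertex. In a suitable gauge, $U$ acts by*
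$$\begin{gathered}0110\mapsto-0110,\qquad0101\mapsto-\epsilon\,0111,\qquad0111\mapsto\epsilon\,0101,\\ 1010\mapsto\epsilon\,1110,\qquad1110\mapsto\epsilon\,1010,\qquad1111\mapsto1111,\\ 1011\mapsto-\epsilon b\,1011-a\,1101,\qquad1101\mapsto-a\,1011+\epsilon b\,1101.\end{gathered}$$

*Proof.* A crossing $U_{st}$ may be prescribed freely at the $s$-low vertices, and (3) determines it at the others. The only condition is $U_{ts}=U_{st}^{-1}$.

On a regular face, everything is determined by one scalar at the bottom. The regular module shows existence, and (3) gives the stated coefficients.

On a 13-digon, let $c$ act by $\alpha,\beta$ on $010,011$. By (3), it acts by $\alpha/\beta$ on $110$. On $(101,111)$ it acts by $\mathrm{diag}(\alpha,\beta)^{-1}F\,\mathrm{diag}(1,\beta)$. The inverse condition is $\alpha=\beta^2$.

In the remaining cases, let $U_{st}$ at a low vertex $v$ act by a scalar $k$ on $0110$ and a matrix $M$ on $(0101,0111)$. Let $k',M'$ be the data at $vst$. Put $\check M=1\oplus M$. Let $\hat M$ act by $M$ on coordinates $1,3$ and by $k$ on coordinate 2. By (3), the two blocks at $vs$ are
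$$M^{-1}\mathrm{diag}(1,k),\qquad\hat M^{-1}K\check M,\qquad\text{where }K=\begin{pmatrix}0&1&0\\ a&0&b\\ b&0&-a\end{pmatrix}.$$
The inverse condition at $vs$ is therefore
$$\mathrm{diag}(1,k)M'=M\,\mathrm{diag}(1,k'),\qquad K\check M\hat M'=\hat M\check M'K^{\mathsf T}. \tag{4}$$

For a digon, the primed and unprimed data agree. The $(1,3)$ entry of the second equation excludes diagonal $M$, so the first gives $k=1$. The second equation is then equivalent to
$$M=\begin{pmatrix}-\delta^3/(2a^2)&-\delta^2/(2b)\\-\delta^2/(2b)&\delta\end{pmatrix}.$$
We normalize $\delta=ra$.

For a zigzag, the endpoints of the paths force $M,M'$ to be antidiagonal. Then (4) is equivalent to
$$k=k'=-1,\qquad M=-M'=\delta\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
This also solves the equations at the other high vertex. We normalize $\delta=1$.

In each case, rescaling an edge by $\gamma$ multiplies the parameter by $\gamma^{\pm1}$. ∎

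Each face thus carries a unique module structure up to equivalence. The regular and induced modules in Lemma 8 give six module categories, of ranks
$$24,\quad16,\quad16,\quad12,\quad8,\quad8.$$
They are distinguished by the faces at their lowest vertices.

For the four remaining graphs, each edge lies on two faces. Using a spanning tree of the dual graph, we can normalize all faces except one 13-digon. It remains to solve (Z) for its parameter $\lambda$. Put $\mu=\lambda^{-1}$.

### 6.3 The graphs $\Gamma_6$ and $\Gamma_{10}$

In $\Gamma_6$, put the parameter on the lowest digon. On the two paths from the bottom to the top, (Z) reads
$$F=F\,\mathrm{diag}(\lambda^2,\lambda)\,F.$$
This is impossible, since $F$ is not diagonal.

In $\Gamma_{10}$, the only digon is $\{x2,u\}$. In both zigzags, give the sign $+$ to the edge containing $d$. There are seven paths of type $121321$ from $x$, and their endpoints are distinct. On the left of (Z), only $c_2\bar c_5$ contributes a nontrivial coefficient. On the right, only zigzag signs contribute:

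| endpoint | left side | signs of $U_4,V_2,U_2,V_4$ |
|---|---|---|
| $y,\ u$ | $\lambda$ | $+,-,-,+$ |
| $p$ | $\lambda$ | $+,-,+,-$ |
| $x2$ | $1$ | $+,-,-,+$ |
| $q$ | $\lambda$ | $-,+,-,+$ |
| $z$ | $\lambda$ | $-,+,+,-$ |
| $d$ | $\lambda^2$ | $+,+,+,+$ |

So (Z) holds exactly when $\lambda=1$. There is one module category of rank 10.

### 6.4 The graph $\Gamma_4$

Normalize both zigzags, using the same signs. Rescaling the two 1-edges by inverse factors, we may give both digons the same parameter $\lambda$.

The product $\lambda^2$ of the two parameters is an invariant of the module. It is preserved by gauge changes that fix the zigzags. It is also preserved by the symmetry of the graph, whose effect on the zigzags is undone by changing the sign of a 2-edge.

Write (Z) as
$$c_3^{-1}P=P'c_3,\qquad P=V_1U_3c_2\bar c_5V_3U_1,\qquad P'=V_4U_2c_1\bar c_4V_2U_4. \tag{5}$$
There are thirteen paths from the low vertex of sign $+$. We omit their common beginning $01$. Their endpoints divide them into four blocks. Lemma 9 gives the following matrices. All are symmetric, and we omit entries below the diagonal.

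On $(01110,11010)$ we have $c_3=\lambda$ and
$$P=\begin{pmatrix}-a\mu&b\mu^2\\&a\mu^3\end{pmatrix},\qquad P'=\begin{pmatrix}a\lambda^3&-b\lambda^2\\&-a\lambda\end{pmatrix}.$$

On $(10110,11110,01010)$ we have $c_3=F_\lambda\oplus\lambda^2$ and
$$P=\begin{pmatrix}a-a^3\mu^2&ab\mu^3&-ab(1+a\mu^2)\\&a\mu^4&a\mu^3\\&&a^2(1-\mu^2)\end{pmatrix}.$$
Here $P'$ is obtained by replacing $\mu$ with $\lambda$.

The first block of (5) says that $\lambda^6=-1$. The $(2,1)$ entry of the second says that $(\lambda^2+a)(\lambda^4-\lambda^2+1)=0$. Hence we must have
$$\lambda^2+\mu^2=1. \tag{6}$$
Assume (6) for the last two blocks.

On $(10111,11111,01011,01101)$ we have $c_3=F_\lambda\oplus\lambda^2\oplus\lambda$ and
$$P=\begin{pmatrix}-a^2\lambda-a^3\mu&ab\mu^2&a^2b\lambda^3&-a\lambda^2\\&a\mu^3&a\mu^2&0\\&&-a^3\lambda-a^2\mu&ab\lambda^2\\&&&a\lambda^3\end{pmatrix},$$
$$P'=\begin{pmatrix}a^2\lambda+a\mu&0&-a^2b\lambda^3&-a^2\lambda^3\\&-a\lambda&a\lambda^2&-ab\lambda^2\\&&a\lambda-a^3\mu&ab\mu\\&&&a\lambda\end{pmatrix}.$$

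On $(10101,11101,01111,11011)$ we have $c_3=F_\lambda\oplus\lambda\oplus\lambda$ and
$$P=\begin{pmatrix}-a^2\lambda^2&-ab\lambda&ab\lambda&-a\\&a^2&a&ab\mu\\&&a^2&-ab\mu\\&&&-a^2\mu^2\end{pmatrix},$$
$$P'=\begin{pmatrix}a-a^3\lambda^2&-a^2b\lambda^3&ab(1+a\lambda^2)&-a^2\lambda^3\\&a-a^3\mu^2&a^2\lambda^3&-ab(1+a\mu^2)\\&&a^2\mu^2&ab\lambda^3\\&&&a^2\lambda^2\end{pmatrix}.$$

Multiplying out, using (6) and $a^2+a=1$, gives (5) in all four blocks. There are therefore exactly two module categories of rank 4, with $\lambda^2=e^{\pm\pi i/3}$. The automorphism $\sigma$ replaces $c$ by $c^{-1}$, so it exchanges them.

### 6.5 The graph $\Gamma_2$

Normalize the 12-digon and the 23-digon. The parameter $\lambda$ of the 13-digon is then an invariant.

Let $\mathcal D$ be the normalized digon, viewed as a module over the category of type $A_2$. The functor $\Theta=-\otimes\tau_3\tau_2\tau_1$ has crossings
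$$h_1=U_2c_1(\lambda),\qquad h_2=c_3(\mu)U_1,$$
taking the colours $1,2$ to $2,3$. Equation (Z) says exactly that they make $\Theta$ a module endofunctor of $\mathcal D$. We first determine all such endofunctors.

An endofunctor compatible with the two Fibonacci actions is given by two pieces of data:

- the image $n$ of the low vertex;
- the automorphism $E=h_2h_1^{-1}$ of $n\tau$.

Isomorphisms of such functors are isomorphisms of $n$ that intertwine $E$. Write $E^0,E^1$ for the blocks of $E$ on paths ending at 0 and at 1.

Put $\xi=-(1+i)/r$. Let $\rho_\pm$ be $-\otimes\tau$ with crossings $c(1),c(\xi^{\pm1})$. The functor $\rho_+$ is a module functor if
$$U_2c_1(\xi)c_2(1)c_3(\xi)=c_1(1)c_2(\xi)c_3(1)U_1.$$
By (3), it suffices to check this at the low vertex. On $(01010,01110)$ and $(01011,01101,01111)$, both sides equal
$$\begin{pmatrix}-a^2\xi&b(i-a)\\ b(1-ai)&a^2\xi\end{pmatrix},\qquad\begin{pmatrix}ra^2i+a^3\bar\xi&a\bar\xi&a^2b\\-a^2\xi&a\xi&rab\xi\\ ab(a-i)&-ab&ra^3-a^2\bar\xi\end{pmatrix}.$$
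By complex conjugation, $\rho_-$ is also a module functor.

We have $E^0=\pm i$ for $\rho_\pm$, and $E^0=1$ for $\rho_\pm\rho_\mp$. For $\rho_+\rho_-\rho_+$, in the same path bases,
$$E^0=\begin{pmatrix}-a-a^2i&ab(1-i)\\-ab(1+i)&-a+a^2i\end{pmatrix},$$
$$E^1=\mathrm{diag}(i\xi,1,\xi)\begin{pmatrix}a+a^2i&a^2(i-1)&a^2b(1-i)\\ a^2(i-1)&a^3&-b(i+a^3)\\ a^2b(1-i)&-b(i+a^3)&a^4-a^2i\end{pmatrix}.$$
This $E^0$ has eigenvalues $-a\pm ib$.

By Lemma 9, $\mathcal D$ has no nontrivial autoequivalence. So $\rho_\pm$ are distinct Fibonacci objects by Lemma 1. They do not commute: otherwise the last $E^0$ would have eigenvalues $-i,1$. Hence
$$1,\quad\rho_+,\quad\rho_-,\quad\rho_+\rho_-,\quad\rho_-\rho_+,\quad\rho_+\rho_-\rho_+$$
are distinct simple module endofunctors. Their squared dimensions sum to the dimension of the category of type $A_2$. Morita equivalence preserves this dimension, so the list is complete.

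**Necessity.** For $\Theta$, put $y=\lambda+\mu$. Lemma 9 gives
$$\det E^0=\mu^6,\qquad\mathrm{tr}\,E^0=2\mu^3\bigl((y-1)+(2-y)a\bigr).$$
Suppose that $\Theta$ is a module functor. It has dimension $\varphi^3$. By our list, either $E^0$ has eigenvalues $-a\pm ib$, or its eigenvalues are fourth roots of unity and are not both 1. In both cases $\lambda^{24}=1$, so $a\notin\mathbb Q(\lambda,i)$.

In the second case the trace formula forces $y=2$. Then $\lambda=1$ and both eigenvalues are 1, a contradiction. In the first case it forces $y=1$.

**Sufficiency.** Suppose that $\lambda+\mu=1$. For $\Theta$ we obtain
$$E^0=-aI+a^2\begin{pmatrix}\lambda-\mu&rb\lambda\\-rb\mu&\mu-\lambda\end{pmatrix},$$
$$E^1=\begin{pmatrix}-ra^3\mu&ra^2(1+a\lambda)&ab(\lambda+2a\mu)\\ a+a^3\lambda&a^3&rab(\lambda-a)\\ ab(\lambda+a^3)&-ab(1+a^2\mu)&ra^3(1+\mu)\end{pmatrix}.$$
For both $\Theta$ and $\rho_+\rho_-\rho_+$, the middle basis vector $e$ spans the multiplicity space of the low vertex in $n$. The other two span that of the high vertex, on which $E^0$ also acts. Put
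$$f=E^1e-a^3e,\qquad f'=(E^0+a)f.$$
These vectors form a basis of the latter space. Explicitly:

| | $f$ | $f'$ |
|---|---|---|
| $\Theta$ | $(ra^2(1+a\lambda),\,-ab(1+a^2\mu))$ | $(ra^2(a\lambda-1),\,ab(a^2\lambda-\mu))$ |
| $\rho_+\rho_-\rho_+$ | $(ra^2i,\,rab(i-a))$ | $(ra^2(a+i),\,-ra^2bi)$ |

In both cases,
$$\begin{aligned}E^0f'&=-af-af',\\ E^1f&=2ra^4e+(\varphi f'-a^4f)/r,\\ E^1f'&=-2ra^3e+(a^3f+af')/r.\end{aligned}$$
Matching the bases $(e,f,f')$ gives $\Theta\cong\rho_+\rho_-\rho_+$. So $\Theta$ is a module functor and (Z) holds.

There are therefore exactly two module categories of rank 2, with $\lambda=e^{\pm\pi i/3}$. They are exchanged by $\sigma$.

We have found $6+1+2+2=11$ module categories. Those of ranks $24,12,10$ are determined by their ranks, so $\sigma$ fixes them. It exchanges the modules induced from 12-faces with those induced from 23-faces. This proves Theorem C. ∎

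## 7. Proof of Theorem A

Consider first a cell other than the middle cell. By (R3) and Theorem B(2), its asymptotic category is $\mathrm{Vec}$, a Fibonacci category, or $\mathrm{Vec}_{\mathbb Z/2}^\omega$ with $\omega$ nontrivial. Each has exactly one indecomposable module category. By (R1), these cells contribute 7 simple transitive 2-representations in type $H_3$ and 12 in type $H_4$.

For the middle cell, put $G=\langle\sigma\rangle$. The category $\mathcal F^G$ is Morita equivalent to $\mathcal F\rtimes G$. An indecomposable module over the latter is of exactly one of two kinds [ENO]:

1. $\mathcal M\oplus\mathcal M^\sigma$, determined by the $\sigma$-orbit of an indecomposable $\mathcal F$-module $\mathcal M$;
2. an indecomposable $\mathcal F$-module with a compatible $G$-action.

Theorem C gives seven modules of the first kind.

For the second kind, $\mathcal M$ must have rank 24, 12 or 10. Each of these has a unique lowest vertex, so its module autoequivalences fix all vertices. In fact they are trivial:

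- For rank 24, this holds because $\mathcal F$ has no nontrivial invertible objects.
- For rank 12, an autoequivalence is determined by its restriction to the inducing digon, where Lemma 9 applies.
- For rank 10, an autoequivalence is a gauge change preserving every face parameter. This is a 1-cocycle on the surface formed by the faces. The surface has Euler characteristic $10-15+7=2$, so the cocycle is a coboundary.

Thus the equivalence $\mathcal M\simeq\mathcal M^\sigma$ is unique, and its square is isomorphic to the identity. The obstruction to extending it to a $G$-action lies in $H^3(G,\mathbb C^\times)$. It vanishes because the lowest vertex is fixed. The action is unique because $H^2(G,\mathbb C^\times)=0$. This gives three modules of the second kind.

The middle cell therefore contributes ten simple transitive 2-representations, and the total in type $H_4$ is 22. As $\mathcal F^G$-modules they are:

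| construction | ranks |
|---|---|
| restriction along $\mathcal F^G\to\mathcal F$ | $2,\ 4,\ 8,\ 10,\ 12,\ 16,\ 24$ |
| equivariantization $\mathcal M^G$ | $14,\ 18,\ 24$ |

The second row uses that $\sigma$ fixes $6,8,8$ vertices of the graphs of ranks $10,12,24$.

Finally, the central object $g$ acts as the identity on the modules in the first row. Its construction in Proposition 2 is compatible with all morphisms of 2-representations. By (R4), it acts nontrivially on every cell 2-representation of the middle cell. So these all belong to the second row. Their endomorphism categories have the three different ranks $14,18,24$, so they exhaust that row. ∎
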